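# The exact range of $L^p$ boundedness of the wave operators for Schrödinger equations with coefficients of bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $H=-\frac{d}{dx}a\frac{d}{dx}$ on the line, where $\log a$ has bounded variation. For every $2<p<\infty$ we compute a number $V_p$ with the following property. The wave operators are bounded in $L^p$ and in $L^{p'}$ whenever the variation of $\log a$ is less than $V_p$, and they are unbounded for a continuous monotone coefficient with variation $V_p$. The same number is the threshold for $L^p$ bounds, uniform in time, for the wave equation. Moreover, we find the optimal dispersive exponents for the whole class of coefficients, with no restriction on the variation. As $|t|\to\infty$, the $L^{p'}\to L^p$ norm of $e^{-itH}$ always decays at the free rate $|t|^{-(1-2/p)/2}$. As $t\to0$, it is $O(|t|^{-\gamma(1-2/p)})$ for some $\gamma<1$, and for no $p>2$ does a single $\gamma<1$ serve for all coefficients.

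## 1. Introduction

This paper concerns the Schrödinger equation and the wave equation on the line,
$$
i\partial_tu=Hu,\qquad \partial_t^2u+Hu=0,\qquad H:=-\frac{d}{dx}\,a(x)\,\frac{d}{dx}. \tag{1.1}
$$
The coefficient $a$ is positive, and our only assumption is
$$
V(a):=\operatorname{Var}(\log a)<\infty. \tag{1.2}
$$
We determine the exact range of $p$ for which the size of $V(a)$ guarantees that the wave operators are bounded in $L^p$. We also determine the best powers of $t$ in the $L^{p'}\to L^p$ estimates for $e^{-itH}$ that are valid under (1.2) alone.

For perturbations by a potential, the $L^p$ theory on the line is well developed. Boundedness of the wave operators for $1<p<\infty$ was proved by Weder [17] and by Galtbayar and Yajima [8]. D'Ancona and Fanelli [4] weakened the decay assumption and treated coefficients regular enough to be reduced to a potential. Delta potentials were included in [6]. Weder [18] reached matrix potentials with a finite first moment and general point interactions. For the failure at $p=1,\infty$, see Huang and Yao [10]. In these results the range $1<p<\infty$ does not depend on the size of the perturbation.

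Less is known under (1.2). Banica [1] proved the $|t|^{-1/2}$ estimate from $L^1$ to $L^\infty$ for step functions with finitely many steps, and conjectured it for all coefficients of bounded variation (see the introduction of [3]). Burq and Planchon [3] proved Strichartz and smoothing estimates under (1.2), and showed that this regularity is essentially necessary. Beli, Ignat and Zuazua [2] proved dispersive estimates for both equations in (1.1) when $V(a)<2\pi$. They showed that this bound is sharp for their wave estimate, and left open what happens for the Schrödinger equation at larger variation. Related work includes [5] and [7]. To our knowledge, for $V(a)\ge2\pi$ there is no general theorem in the literature on the $L^p$ bounds of the wave operators or on the decay of $e^{-itH}$ in $L^\infty$.

Equations (1.1) describe layered media and particles whose effective mass depends on position. The wave operators intertwine $H$ with the free Hamiltonian, so their $L^p$ bounds transfer every Fourier multiplier estimate to $H$.

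Our starting point is the key idea of [18]. There the wave operator is factored into an integral operator built from the Jost solution, a convolution built from the scattering data, and the Hilbert transform. The convolution kernel is integrable by a theorem of Wiener type. We show that the factorization persists under (1.2). The convolution is now the multiplier given by the transmission coefficient, which is the reciprocal of a Fourier–Stieltjes transform. Such a reciprocal need not be a Fourier–Stieltjes transform (Wiener and Pitt [19]), nor even an $L^p$ multiplier (Igari [11]). We find the exact point at which it ceases to be a multiplier. The upper bound comes from a Riccati inequality for $L^p$ norms, and a law of large numbers shows that this inequality can be saturated.

Several ingredients are borrowed. Testing on rationally independent points is classical in the subject of [11, 19]. The constant $c_p$ below occurs in the study of the numerical index of $L^p$ [12]. The proof of Theorem 4.1(a) is a commutative variant of Sjöstrand's Wiener lemma [15]. Lemma 5.4 uses the Fabry–Perot expansion of optics, and Lemma A.2 uses the digit decomposition familiar from the fast Fourier transform.

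Section 2 fixes the notation. Section 3 states the results on the wave operators, and Section 4 those on dispersion. Section 5 develops the scattering theory and contains the proofs. Two lemmas on quadratic phases are proved in the Appendix.

## 2. Notation

We write $p'$ for the conjugate exponent and, for $2<p\le\infty$, we put $\eta:=1-2/p$. An operator on $L^2$ is *bounded in $L^p$* if it satisfies an $L^p$ bound on $L^2\cap L^p$. Real numbers are called *independent* if they are linearly independent over $\mathbb Q$.

Let $D:=-i\,d/dy$ and $H_0:=D^2$, and let $\hat g$ be the unitary Fourier transform of $g$. Put $(\mathcal Jg)(y):=g(-y)$. The projector onto positive frequencies is $\Pi=\frac12(I+i\mathcal H)$, where $\mathcal H$ is the Hilbert transform. It is bounded in $L^p$ for $1<p<\infty$ [16].

We denote by $\mathcal M_p$ the space of Fourier multipliers of $L^p(\mathbb R)$, $1<p<\infty$. We use the following facts [9].

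- $\mathcal M_p=\mathcal M_{p'}$, and $\mathcal M_q\subset\mathcal M_p$ for $2\le p\le q$.
- Every bounded operator on $L^p$ that commutes with translations is a multiplier.
- The norm of $\mathcal M_p$ is lower semicontinuous under bounded pointwise convergence.

Let $\mathcal B$ be the algebra of functions $m(k)=\int e^{ikx}d\mu(x)$, with $\mu$ a finite measure and $\|m\|_{\mathcal B}:=\|\mu\|$. We put $\mathcal N_p(m,t):=\|m(D)e^{-itH_0}\|_{p'\to p}$. Since translations are isometries,
$$
\mathcal N_p(hm,t)\le\|h\|_{\mathcal B}\,\mathcal N_p(m,t). \tag{2.1}
$$

The operator $H$ is defined by the form $\int a|u'|^2dx$ on $H^1(\mathbb R)$. Set
$$
y:=\int_0^xa^{-1/2},\qquad \beta(y):=\tfrac14\log a(x(y)),\qquad \theta:=\operatorname{Var}\beta=V(a)/4 .
$$
The map $u\mapsto e^{\beta(y)}u(x(y))$ is unitary in $L^2$ and is an isomorphism of every $L^p$. It transforms $H$ into the operator $H_\beta$ with form $\int e^{2\beta}|(e^{-\beta}v)'|^2dy$. Every $\beta$ of bounded variation arises in this way, with $x=\int_0^ye^{2\beta}$. We work with $H_\beta$, which depends only on the measure $\beta'$.

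Finally, $X_\theta$ is the compact metrizable space of positive measures on $[0,1]$ with mass $\theta$, with the weak topology. By Baire's theorem, a lower semicontinuous function on $X_\theta$ that is unbounded above on every nonempty open set is infinite on a dense $G_\delta$.

## 3. The wave operators

The wave operators are
$$
W_\pm:=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_\beta}e^{-itH_0}.
$$
In the next theorem, the transmission coefficient $T$ is defined in (5.1). The operators $\mathbf K_\pm$ are defined in (5.3), and they are bounded in $L^p$ for $1\le p\le\infty$.

**THEOREM 3.1.** *Assume (1.2). Then $W_\pm$ exist and are unitary, $W_+g=\overline{W_-\bar g}$, and*
$$
W_-=\mathbf K_+T(D)\Pi+\mathbf K_-T(D)\Pi\mathcal J. \tag{3.1}
$$
*For $1<p<\infty$ the following are equivalent.*

1. *$W_\pm$ are bounded in $L^p$.*
2. *$\sup_t\|\cos(t\sqrt H)\|_{p\to p}<\infty$.*
3. *$T\in\mathcal M_p$.*

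*In particular, these properties hold for $p$ if and only if they hold for $p'$.*

For $2<p<\infty$, let $u_p$ be the unique positive solution of $\tanh(u)\tanh(\eta u)=\eta$. Define
$$
c_p:=\frac{\sinh\eta u_p}{\cosh u_p},\qquad
V_p:=4\log\coth\frac{\eta u_p}{2}+\frac{4\eta}{c_p}\arctan(\sinh u_p). \tag{3.2}
$$
Our main result is the following.

**THEOREM 3.2.** *Let $2<p<\infty$.*

*(a) If $V(a)<V_p$, then $W_\pm$ and their adjoints are bounded in $L^p$ and in $L^{p'}$.*

*(b) For every $V\ge V_p$ there is a continuous nondecreasing coefficient $a$, constant on each side of a compact interval, with $V(a)=V$, for which $W_\pm$ are bounded neither in $L^p$ nor in $L^{p'}$.*

**REMARK 3.3.** For $p=4$ we have $\sinh u_4=\sqrt3$, so that
$$
V_4=4\log(\sqrt2+\sqrt3)+\tfrac{4\sqrt2}{3}\pi\approx10.51 .
$$
As $p\downarrow2$, $u_p$ tends to the root of $u\tanh u=1$, and $V_p=4\log\frac1{p-2}+O(1)$. As $p\to\infty$, we have $u_p\to\infty$ and $c_p\to1$, so $V_p$ tends to the constant $2\pi$ of [2].

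The function $V_p$ is nonincreasing, by Theorems 3.1 and 3.2 and the inclusions between the spaces $\mathcal M_p$. It is real analytic and nonconstant, hence strictly decreasing. Consequently, every coefficient has bounded wave operators for all $p$ near $2$. Furthermore, for every $q\in(2,\infty)$ there is a continuous monotone coefficient whose wave operators are bounded in $L^p$, $1<p<\infty$, *exactly* when $q'<p<q$.

**REMARK 3.4.** The obstruction lies in the singular continuous part of $a'$. If that part vanishes, the measure $\nu$ of Section 5.1 has no singular continuous part, because its terms are dominated by convolutions of dilates and reflections of $|\beta'|$. The theorem of Wiener and Pitt [19] says that if the transform of such a measure is bounded away from zero, then its reciprocal is in $\mathcal B$. Hence $T\in\mathcal B$, and $W_\pm$ are bounded for all $1<p<\infty$, whatever the size of $V(a)$.

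## 4. The dispersive estimates

**THEOREM 4.1.** *Assume (1.2).*

*(a) There are $\gamma\in(\frac12,1)$, depending only on $V(a)$, and $C$, depending on $a$, such that for $2<p\le\infty$ and $t\neq0$,*
$$
\|e^{-itH}\|_{p'\to p}\le C\big(|t|^{-1/2}+|t|^{-\gamma}\big)^{1-2/p}. \tag{4.1}
$$

*(b) If $2<p<\infty$ and $V(a)<V_p$, then $\|e^{-itH}\|_{p'\to p}\le C|t|^{-(1-2/p)/2}$ for all $t\ne0$.*

The range of $\gamma$ in (4.1) cannot be improved for any $p$.

**THEOREM 4.2.** *For every $2<p\le\infty$ and $\gamma\in(\frac12,1)$ there is a nondecreasing coefficient $a$, constant on each side of a compact interval, such that*
$$
\limsup_{t\downarrow0}\ t^{\gamma(1-2/p)}\,\|e^{-itH}\|_{p'\to p}=\infty .
$$

**REMARK 4.3.** Thus the estimate conjectured by Banica holds for $|t|\ge1$ for every coefficient. At short times, the critical exponent of the class (1.2) is $1-2/p$, twice the free exponent. We do not determine the smallest variation at which the estimate in Theorem 4.1(b) fails. For that question $V_p$ is only a lower bound.

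## 5. Scattering theory and the proofs of the theorems

### 5.1. Scattering theory for coefficients of bounded variation

We may assume $\theta>0$. Put $\theta(y):=|\beta'|((-\infty,y])$, and $Y(s):=\inf\{y:\theta(y)\ge s\}$ for $0<s<\theta$. The image of Lebesgue measure under $Y$ is $|\beta'|$. Let $\sigma(s)=\pm1$ be the density of $\beta'$ with respect to $|\beta'|$ at $Y(s)$. For real $k$, solve
$$
\partial_s\Phi=\sigma(s)E(Y(s),k)\,\Phi,\qquad \Phi(0,k)=I,\qquad
E(y,k):=\begin{pmatrix}0&e^{-2iky}\\ e^{2iky}&0\end{pmatrix}.
$$
Then $\det\Phi=1$, $\Phi_{11}=\overline{\Phi_{22}}$, $\Phi_{12}=\overline{\Phi_{21}}$, and $\Phi(s,-k)=\overline{\Phi(s,k)}$. We define
$$
\alpha(k):=\Phi_{22}(\theta,k),\qquad T(k):=1/\alpha(k). \tag{5.1}
$$
Note that $|\alpha|\ge1$. The Jost solutions are
$$
\begin{aligned}
f_+(k,y)&:=(e^{iky},e^{-iky})\,\Phi(\theta(y),k)\,\Phi(\theta,k)^{-1}(1,0)^T,\\
f_-(k,y)&:=(e^{iky},e^{-iky})\,\Phi(\theta(y),k)\,(0,1)^T .
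\end{aligned}\tag{5.2}
$$

By iteration, $\Phi(s,k)$ is $I$ plus a sum of integrals over the simplices $0<s_1<\dots<s_n<s$. The nonzero entries of the integrands are $\pm\exp(\pm2ik(Y(s_1)-Y(s_2)+\cdots))$. The matrix $\Phi(\theta)\Phi(s)^{-1}$ has the same expansion over $s<s_1<\dots<s_n<\theta$, and its inverse has the same entries up to order and sign.

Let $\nu$ be $\delta_0$ plus the sum, over $n\ge1$ and both signs, of the images of Lebesgue measure on $\{0<s_1<\dots<s_n<\theta\}$ under $\pm2(Y(s_1)-Y(s_2)+\cdots)$. Then $\|\nu\|\le2e^\theta$. The expansions give $\|\alpha\|_{\mathcal B}\le e^\theta$ and $f_\pm(k,\cdot)=\mathbf K_\pm e^{ik\,\cdot}$, where
$$
(\mathbf K_\pm g)(y):=\int g(x+y)\,d\mu^\pm_{y,1}(x)+\int g(x-y)\,d\mu^\pm_{y,2}(x),\qquad |\mu^\pm_{y,j}|\le\nu. \tag{5.3}
$$
By Minkowski's inequality, $\|\mathbf K_\pm\|_{p\to p}\le2\|\nu\|$.

Let $\nu_\varepsilon$ be the part of $\nu$ that comes from points with some $s_j\notin(\varepsilon,\theta-\varepsilon)$. Its mass tends to zero with $\varepsilon$. For large $|y|$, the measures $\mu^\pm_{y,j}$ differ from their limits at the corresponding end of the line by measures dominated by $\nu_\varepsilon$.

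We also need a continuity property. If $\beta_n\to\beta$ boundedly almost everywhere, then $H_{\beta_n}\to H_\beta$ in the strong resolvent sense. Indeed, $u=e^{-\beta}(H_\beta+1)^{-1}f$ solves $-(e^{2\beta}u')'+e^{2\beta}u=e^\beta f$. Subtracting the equations for $u_n$ and $u$ and testing with $u_n-u$ gives $u_n\to u$ in $H^1$. Hence $\varphi(H_{\beta_n})\to\varphi(H_\beta)$ strongly for bounded continuous $\varphi$ [13, Theorem VIII.20].

**PROPOSITION 5.1.** *If $\varphi$ is continuous and decays exponentially, then $\varphi(H_\beta)$ has a symmetric kernel, given for $y>y'$ by*
$$
\frac1{2\pi}\int_{\mathbb R}\varphi(k^2)\,T(k)f_+(k,y)f_-(k,y')\,dk. \tag{5.4}
$$

*Proof:* Suppose first that $\beta$ has finitely many steps. Between the jumps, a solution of $H_\beta v=k^2v$ is $c_1e^{iky}+c_2e^{-iky}$. At a jump of size $d$ located at $y_j$, the value $v$ is multiplied by $e^d$ and $v'$ by $e^{-d}$. Equivalently, $(c_1,c_2)^T$ is multiplied by
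$$
\Gamma_j=e^{dE(y_j,k)}=\begin{pmatrix}\cosh d&\bar z_j\sinh d\\ z_j\sinh d&\cosh d\end{pmatrix},\qquad z_j=e^{2iky_j}. \tag{5.5}
$$
So (5.2) are the usual Jost solutions. The kernel of $(H_\beta-k^2-i0)^{-1}$ is $\frac{i}{2k}Tf_+(k,y)f_-(k,y')$ for $k>0$ and $y>y'$. Since $H_\beta\ge0$ and zero is not an eigenvalue, Stone's formula gives (5.4).

In general, choose nondecreasing functions $Y_n$ with finitely many values such that $Y_n\to Y$ pointwise. Put $\beta_n(y):=\beta(-\infty)+\int_{\{Y_n\le y\}}\sigma\,ds$. The matrix $E(Y_n(s),k)$ is constant on each level set of $Y_n$, so the system with data $(Y_n,\sigma)$ produces the products of the matrices (5.5) for $\beta_n$. Outside a countable set of $y$, the functions $\beta_n$ and their Jost solutions converge boundedly to $\beta$ and $f_\pm$. The transmission coefficients converge as well. Hence (5.4) passes to the limit. $\square$

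Let $W$ denote the right-hand side of (3.1). It is bounded in $L^2$, and for Schwartz functions
$$
(Wg)(y)=\frac1{\sqrt{2\pi}}\int_0^\infty T(k)\big[f_+(k,y)\hat g(k)+f_-(k,y)\hat g(-k)\big]dk. \tag{5.6}
$$

**LEMMA 5.2.** *Let $h_b=\Pi h_b$ be a bounded family in $L^2$. Suppose that $g_b:=T(D)h_b$ tends to zero in $L^2((-R,\infty))$ for every $R$, as $b\to\infty$. Then $(W-I)h_b\to0$ and $(W-I)\mathcal Jh_b\to0$ in $L^2$.*

*Proof:* We have $Wh_b=\mathbf K_+g_b$ and $W\mathcal Jh_b=\mathbf K_-g_b$. By Minkowski's inequality and dominated convergence, the first integral in (5.3) tends to zero in $L^2(y>-R)$, and the second in $L^2(y<R)$. We may therefore replace $\mu^\pm_{y,1}$ by its limit at $-\infty$ and $\mu^\pm_{y,2}$ by its limit at $+\infty$. The error is $O(\|\nu_\varepsilon\|)+o(1)$ for every $\varepsilon$.

By (5.2), the transforms of the two limit measures are $(\alpha,0)$ for $\mathbf K_+$ and $(0,\alpha)$ for $\mathbf K_-$. Since $\alpha(D)g_b=h_b$, the lemma follows. $\square$

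### 5.2. The $L^p$ boundedness of the wave operators

*Proof of Theorem 3.1:* Write $\Phi_{12}=\Phi_{12}(\theta,k)$. From (5.2),
$$
f_-=\Phi_{12}f_++\alpha\bar f_+,\qquad \bar f_+=\bar\alpha f_--\Phi_{12}\bar f_- .
$$
These relations give
$$
2\operatorname{Re}\big[Tf_+(y)f_-(y')\big]=|T|^2\big[f_+(y)\bar f_+(y')+f_-(y)\bar f_-(y')\big].
$$
Comparing (5.4) with (5.6), we obtain
$$
\varphi(H_\beta)=W\varphi(H_0)W^\dagger. \tag{5.7}
$$
This extends to bounded continuous $\varphi$, so $W^\dagger$ is an isometry.

If $h=\Pi h$, the family $h_b=e^{ibH_0}h$ satisfies the hypothesis of Lemma 5.2, by density and nonstationary phase. Thus $(W-I)e^{-itH_0}g\to0$ as $t\to-\infty$, for all $g\in L^2$. Since $\|(W^\dagger-I)h\|_2^2=2\operatorname{Re}\langle(I-W)h,h\rangle$ for all $h$, the same limit holds for $W^\dagger$. Then (5.7) gives $e^{itH_\beta}e^{-itH_0}g\to Wg$. Hence $W_-=W$ is isometric, and therefore unitary. The statement on $W_+$ follows by complex conjugation.

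If (3) holds, (3.1) shows that $W$ is bounded in $L^p$ and in $L^{p'}$. This gives (1). It also gives (2), by (5.7), because $\cos(tD)$ is the average of two translations.

For the converses, let $\hat h\in C_0^\infty((0,\infty))$ and $h_b:=h(\cdot+b)$. By Lemma 5.2, as $b\to\infty$,
$$
\cos(b\sqrt{H_\beta})h_b=W\cos(bD)h_b+o(1)=\tfrac12W(h+h_{2b})+o(1)\rightharpoonup\tfrac12Wh
$$
weakly in $L^2$. So either of (1) and (2) implies $\|Wh\|_p\le C\|h\|_p$ for all such $h$.

By (5.6), $(Wh_{-b})(y+b)\to(T(D)h)(y)$ for each $y$. Fatou's lemma gives $\|T(D)h\|_p\le C\|h\|_p$. By density, $T(D)\Pi$ is bounded in $L^p$. Since $T(-k)=\overline{T(k)}$, so is $T(D)(I-\Pi)$. This is (3). $\square$

We now fix $2<p<\infty$ and introduce the function that produces $V_p$. Let
$$
G(Z):=|Z^{1/p}-Z^{1/p'}|,\quad Z\ge0,\qquad Z_p:=e^{-2u_p}.
$$
For $Z=e^{-2u}$ we have $G(Z)/(1+Z)=|\sinh\eta u|/\cosh u$. The maximum of this ratio is $c_p$, attained at $u=\pm u_p$. Thus the line $c_p(1+Z)$ lies above $G$ and is tangent to it at $Z_p$ and $1/Z_p$.

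Let $\widehat G$ equal this line on $[Z_p,1/Z_p]$, and equal $G$ elsewhere. Since $G''=-G/(pp'Z^2)$ for $Z\neq0,1$, the function $\widehat G$ is concave. It is nonnegative, hence nondecreasing, and $\widehat G\ge G$. Define
$$
F(r):=Z^{-1/p}\,\widehat G(Z),\qquad Z:=r^{2/\eta},\qquad F(0):=1 .
$$
In terms of $r=e^{-\eta u}$,
$$
F(r)=\begin{cases}2r|\sinh\eta u|=|1-r^2|,&|u|\ge u_p,\\ 2rc_p\cosh u,&|u|\le u_p.\end{cases}
$$
Therefore
$$
\theta_p:=\int_0^\infty\frac{dr}{F(r)}=\int_{u_p}^\infty\frac{\eta\,du}{\sinh\eta u}+\int_0^{u_p}\frac{\eta\,du}{c_p\cosh u}=\frac{V_p}4. \tag{5.8}
$$
We also record that, for real $\xi\ne0$ and $r>0$,
$$
\big|\xi-r^2|\xi|^p/\xi\big|=Z^{-1/p}\,G(Z|\xi|^p). \tag{5.9}
$$

*Proof of Theorem 3.2(a):* Let $\theta<\theta_p$ and $0\neq f\in L^p$. Put $\phi_1(s):=\Phi_{12}(s,D)f$ and $\phi_2(s):=\Phi_{22}(s,D)f$. These are Lipschitz curves in $L^p$. They are the Bochner integrals of
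$$
\phi_1'=\sigma e^{-2iY(s)D}\phi_2,\qquad\phi_2'=\sigma e^{2iY(s)D}\phi_1,
$$
with initial values $0$ and $f$. The exponentials are translations.

On the maximal interval starting at zero on which $\phi_2\ne0$, the ratio $r:=\|\phi_1\|_p/\|\phi_2\|_p$ is locally Lipschitz. Where $r>0$, introduce the unit vectors
$$
\psi_1:=\phi_1/\|\phi_1\|_p,\qquad \psi_2:=e^{-2iY(s)D}\phi_2/\|\phi_2\|_p .
$$
Differentiating the two norms gives, almost everywhere on $\{r>0\}$,
$$
r'=\sigma\operatorname{Re}\int\bar\psi_1\psi_2\,\big(|\psi_1|^{p-2}-r^2|\psi_2|^{p-2}\big)\,dy .
$$
Apply (5.9) with $\xi=|\psi_2/\psi_1|$, and then Jensen's inequality for the probability measure $|\psi_1|^pdy$. This yields
$$
|r'|\le Z^{-1/p}\int_{\{\psi_1\ne0\}}\widehat G\big(Z|\psi_2/\psi_1|^p\big)|\psi_1|^p\,dy\le Z^{-1/p}\widehat G(Z)=F(r).
$$
On $\{r=0\}$ we have $r'=0$ almost everywhere. Hence $\int_0^{r(s)}dr/F\le s\le\theta$.

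By (5.8), $r\le r_*$, where $r_*<\infty$ depends only on $p$ and $\theta$. Since $|(\|\phi_2\|_p)'|\le r_*\|\phi_2\|_p$, the interval is all of $[0,\theta]$, and
$$
\|\Phi_{22}(s,D)f\|_p\ge e^{-r_*\theta}\|f\|_p,\qquad0\le s\le\theta .
$$
The operators $\Phi_{22}(s,D)$ are continuous in norm and start at $I$. By the method of continuity, $\alpha(D)$ is invertible in $L^p$. Its inverse commutes with translations, so it is a multiplier, whose symbol must be $T$. Theorem 3.1 completes the proof. $\square$

### 5.3. The sharpness of $V_p$

Let $\xi_\pm$ be real numbers with $0<|\xi_-|<1<|\xi_+|$. Consider the real unit vector $g\in\ell^p(\mathbb Z)$ with
$$
g(n-1)/g(n)=\xi_-\quad(n\le0),\qquad g(n-1)/g(n)=\xi_+\quad(n\ge1).
$$
We call such a sequence *admissible*. Give $\mathbb Z$ the probability $|g(n)|^p$, and consider the bounded random variables
$$
\xi:=g(n-1)/g(n),\qquad \xi':=g(n+1)/g(n).
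$$
A shift of the summation index gives $\mathbb E|\xi|^p=1$ and $\mathbb E\xi'=\mathbb E(|\xi|^p/\xi)$.

We call $(A,B):=(\mathbb E\xi,\mathbb E\xi')$ an *admissible pair*. It depends continuously on $\xi_\pm$, and $|A|,|B|\le1$ by Hölder's inequality. The pairs $(1,1)$ and $(-1,-1)$ are limits of admissible pairs, obtained as $\xi_\pm\to1$ and as $\xi_\pm\to-1$.

**LEMMA 5.3.** *Let $\theta\ge\theta_p$ and $\varepsilon>0$. There is a step function $(A,B)$ on $[0,\theta]$, whose values are admissible pairs, such that the solution of*
$$
x_1'=Ax_2,\qquad x_2'=Bx_1,\qquad x_1(0)=0,\quad x_2(0)=1, \tag{5.10}
$$
*satisfies $|x_2(\theta)|<\varepsilon$.*

*Proof:* For each $r\ge0$ we choose a pair with $A-r^2B=F(r)$. Let $Z=r^{2/\eta}$. Take $(1,1)$ if $Z\le Z_p$, and $(-1,-1)$ if $Z\ge1/Z_p$. In between, take the admissible pair with
$$
\xi_-=(Z_p/Z)^{1/p},\qquad \xi_+=-(Z_pZ)^{-1/p}.
$$
For both values of $\xi$, the number $\xi-r^2|\xi|^p/\xi$ is positive, and $Z|\xi|^p$ is one of the two points of tangency. By (5.9),
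$$
A-r^2B=Z^{-1/p}c_p\,\mathbb E(1+Z|\xi|^p)=Z^{-1/p}c_p(1+Z)=F(r).
$$

Let $r(s)$ solve $r'=F(r)$ with $r(0)=0$. It tends to infinity as $s\uparrow\theta_p$. Use in (5.10) the pair associated with $r(s)$. The ratio $x_1/x_2$ solves the same Riccati equation $r'=A-Br^2$, so $x_1=r\,x_2$ on $[0,\theta_p)$. Since $x_1$ is bounded, $x_2(\theta_p)=0$.

If $\theta>\theta_p$, first apply $(1,1)$ and then $(-1,-1)$, each for a time $(\theta-\theta_p)/2$. These two flows cancel. In either case we obtain a bounded function $(A,B)$, continuous except at finitely many points, with $x_2(\theta)=0$. Approximating it in $L^1(0,\theta)$ by step functions with admissible values proves the lemma. $\square$

*Proof of Theorem 3.2(b):* Let $\theta=V/4\ge\theta_p$. Fix $\varepsilon>0$ and the step function of Lemma 5.3. Let
$$
\beta'=d\sum_{j=1}^N\delta_{y_j},\qquad d=\theta/N,
$$
where $y_1<\dots<y_N$ are independent. We claim that $\|T\|_{\mathcal M_p}\ge1/(3\varepsilon)$ for all large $N$, regardless of the positions $y_j$.

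The function $\alpha$ is the $(2,2)$ entry of $\Gamma_N\cdots\Gamma_1$, a polynomial in the $z_j$ and $\bar z_j$. Let it act on $\ell^p(\mathbb Z^N)$, with $z_j$ acting as the shift $\mathbf g(n)\mapsto\mathbf g(n+e_j)$. Take $\mathbf g(n):=\prod_jg_j(n_j)$, where $g_j$ is the admissible sequence associated with the time $jd$. Each factor $\Gamma_j$ acts on its own variable, so
$$
\frac{(\alpha\mathbf g)(n)}{\mathbf g(n)}=\mathcal Z(n):=\left[\prod_{j=N}^{1}\begin{pmatrix}\cosh d&\xi_j\sinh d\\ \xi_j'\sinh d&\cosh d\end{pmatrix}\right]_{22}.
$$

Under the probability $|\mathbf g(n)|^p$, the factors are independent. Only finitely many different sequences $g_j$ occur, so $\xi_j$ and $\xi_j'$ are bounded uniformly in $N$. It follows that $\mathcal Z$ is uniformly bounded, and that changing one $n_j$ changes $\mathcal Z$ by $O(1/N)$. Writing $\mathcal Z-\mathbb E\mathcal Z$ as a sum of $N$ martingale differences, we see that its variance is $O(1/N)$.

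The mean $\mathbb E\mathcal Z$ is the $(2,2)$ entry of the product of the means. This product is an Euler scheme for (5.10), so $\mathbb E\mathcal Z\to x_2(\theta)$. Hence, for large $N$,
$$
\|\alpha\mathbf g\|_{\ell^p}=(\mathbb E|\mathcal Z|^p)^{1/p}<2\varepsilon .
$$
After a truncation, $\mathbf g$ has finite support and $\|\alpha\mathbf g\|_{\ell^p}<3\varepsilon\|\mathbf g\|_{\ell^p}$.

Put $f(x):=\sum_n\mathbf g(n)\,\chi(x-2n\cdot y)$, where $\chi$ is the indicator of a short interval. The operator $e^{2iy_jD}$ acts on the coefficients as $z_j$. The numbers $n\cdot y$ are distinct, so the finitely many translates of $\chi$ that occur in $f$ and $\alpha(D)f$ are disjoint when the interval is short enough. Therefore $\|\alpha(D)f\|_p<3\varepsilon\|f\|_p$, which proves the claim.

Now regard $\|T\|_{\mathcal M_p}$ as a function of $\beta'\in X_\theta$. Weak convergence in $X_\theta$ implies convergence almost everywhere of the functions $Y$, and hence pointwise convergence of $T$. So this function is lower semicontinuous. For all large $N$, every nonempty open subset of $X_\theta$ contains a measure with $N$ equal atoms at independent points. By the claim, $T\notin\mathcal M_p$ on a dense $G_\delta$.

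The same approximation shows that the closed set of measures with an atom of mass at least $1/m$ is nowhere dense, for each $m\ge1$. So there is a nonatomic $\beta'\in X_\theta$ with $T\notin\mathcal M_p$. Theorem 3.1 completes the proof. $\square$

### 5.4. The dispersive estimates

*Proof of Theorem 4.1:* Part (b) follows from (5.7), Theorem 3.2(a) and the free estimate. By interpolation with $L^2$, it suffices to prove (a) for $p=\infty$.

Use (5.4) with $\varphi(\lambda)=e^{-(\delta+it)\lambda}$. By (5.3), the function $e^{-\delta k^2}f_+(k,y)f_-(k,y')$ has norm at most $4\|\nu\|^2$ in $\mathcal B$. Using (2.1) and letting $\delta\downarrow0$, we get
$$
\|e^{-itH_\beta}\|_{1\to\infty}\le4\|\nu\|^2\,\mathcal N_\infty(T,t).
$$

Put $g:=1-e^{-2\theta}|\alpha|^2$. Then $0\le g\le1-e^{-2\theta}$, $\|g\|_{\mathcal B}\le2$, and
$$
T=e^{-2\theta}\,\bar\alpha\sum_{n\ge0}g^n,
$$
with uniform convergence. Split $g=g_1+g_2$, where the measure of $g_1$ is supported in some interval $[-R,R]$ and $\|g_2\|_{\mathcal B}\le e^{-2\theta}/4$. Then
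$$
\|g_1\|_\infty+\|g_2\|_{\mathcal B}\le\varrho:=1-e^{-2\theta}/2 .
$$
For $j\le n$, the measure of $g_1^j$ is supported in $[-nR,nR]$. The binomial formula, (2.1) and Lemma A.1 give
$$
\mathcal N_\infty(g^n,t)\le C|t|^{-1/2}\varrho^n\,(1+nR|t|^{-1/2}).
$$
On the other hand, (2.1) gives $\mathcal N_\infty(g^n,t)\le2^n|t|^{-1/2}$.

Choose $\vartheta\in(0,1)$ with $\varrho^\vartheta2^{1-\vartheta}<1$. Take the geometric mean of the two bounds with weights $\vartheta$ and $1-\vartheta$, and sum over $n$. We obtain $\mathcal N_\infty(T,t)\le C|t|^{-1/2}(1+|t|^{-\vartheta/2})$. This is (4.1) with $\gamma=(1+\vartheta)/2$. $\square$

To prove Theorem 4.2 we place a weak medium between two strong reflectors. Let $b:=\sqrt5$. For small $v>0$, put $\rho:=1-v^2=\tanh\Delta$, and consider
$$
\beta'=\Delta\delta_{-1}+\mu+\Delta\delta_b,\qquad\mu\in X_v. \tag{5.11}
$$

**LEMMA 5.4.** *There are absolute constants $v_0,C_0>0$ with the following property. Let $v\le v_0$ and $\mu=\sum_{j=1}^Nd_j\delta_{y_j}$, where $-1,y_1,\dots,y_N,b$ are independent. For an integer $n\ge1$ and real numbers $\zeta_j$, put*
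$$
\Psi(k):=2n\sum_{j=1}^Nd_j\sin\big(2k(y_j-b)+\zeta_j\big).
$$
*Then, for $t>0$ and $2<p\le\infty$,*
$$
\|e^{-itH_\beta}\|_{p'\to p}\ge\frac{e^{-C_0nv^2}}{2\cosh^2\Delta}\ \mathcal N_p(e^{i\Psi},t).
$$

*Proof:* Order the points increasingly, and put $y_0=-1$, $y_{N+1}=b$ and $\mathbf y=(y_0,\dots,y_{N+1})$. Let $\mathbf a(\zeta)$ be the $(2,2)$ entry of $\Gamma_{N+1}\cdots\Gamma_0$, with $z_j=e^{i\zeta_j}$. Define $T_\zeta(k):=1/\mathbf a(\zeta+2k\mathbf y)$, so that $T=T_0$. We first prove that
$$
\mathcal N_p(T_\zeta,t)\le\|e^{-itH_\beta}\|_{p'\to p}\qquad\text{for all }\zeta. \tag{5.12}
$$

Let $f,g\in C_0^\infty$. After a common translation, $f$ is supported in $(-\infty,-1)$. For large $K$, the function $g(\cdot-2Kt)$ is supported in $(b,\infty)$. By (5.4), the part of $e^{-itH_\beta}$ that maps the first half line to the second is the corresponding part of $T(D)e^{-itH_0}$. Hence, by Galilean invariance,
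$$
\big|\langle e^{-itH_\beta}e^{iKy}f,\ e^{iKy}g(\cdot-2Kt)\rangle\big|=\big|\langle T(D+K)e^{-itH_0}f,\ g\rangle\big| .
$$
By Kronecker's theorem we can let $K\to\infty$ with $2K\mathbf y\to\zeta$ modulo $2\pi$. Then $T(\cdot+K)\to T_\zeta$ uniformly, and (5.12) follows.

Next, write
$$
\Gamma_N\cdots\Gamma_1=\begin{pmatrix}\bar P&\bar Q\\Q&P\end{pmatrix},\qquad w:=z_{N+1},\qquad S:=\sum_{j=1}^Nd_jz_j .
$$
Multiplying by the two outer matrices gives
$$
\mathbf a=\cosh^2\!\Delta\ (P+\rho w\bar Q)(1+\rho\bar z_0\mathcal R),\qquad
\mathcal R:=\frac{\rho w\bar P+Q}{P+\rho w\bar Q},\qquad|\mathcal R|<1 .
$$
In the norm of absolutely convergent Fourier series on the torus, $\|S\|=v$, $P=1+O(v^2)$ and $Q=S+O(v^2)$, with absolute constants. Consequently, in that norm,
$$
\mathcal R=w\exp(\bar wS-w\bar S)\,\big(1+O(v^2)\big).
$$

Take $\zeta_{N+1}=0$ and expand $1/\mathbf a$ in powers of $\bar z_0$. This gives
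$$
\frac1{2\pi}\int_0^{2\pi}e^{in\zeta_0}\,T_\zeta(k)\,d\zeta_0=\frac{(-\rho)^ne^{-2inky_0}}{\cosh^2\Delta}\ \frac{\mathcal R^n}{P+\rho w\bar Q}(\zeta+2k\mathbf y).
$$
Along this line, $n(\bar wS-w\bar S)=i\Psi(k)$. So $e^{i\Psi}$ equals the last display times an element of $\mathcal B$ of norm at most $2e^{C_0nv^2}\cosh^2\Delta$. Now apply (2.1) and (5.12). $\square$

*Proof of Theorem 4.2:* Choose an integer $q$ with $q^{(1-\gamma)\eta}>10$. Then choose $v\le\min(v_0,\frac12)$ with $e^{2C_0C_1qv}\le2$, where $C_1$ is the constant of Lemma A.2. For $\beta$ as in (5.11), put
$$
\mathcal S(\mu):=\sup_{0<t\le1}t^{\gamma\eta}\|e^{-itH_\beta}\|_{p'\to p}.
$$
This function is lower semicontinuous on $X_v$, by strong resolvent convergence. We show that it is unbounded on any nonempty open set $O$.

*Construction of the measure.* Fix $\mu_0\in O$. Choose $\ell>0$, with $1/\ell$ an integer, so small that moving the mass of $\mu_0$ within $[0,1]$ by distances at most $2\ell$ does not leave $O$. Partition $[0,1]$ into intervals $I_i$ of length $\ell$. Below, $c$ and $C$ are positive constants independent of the large integer $L$.

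Let $M:=q^L$ and $n:=\lceil C_1qL/v\rceil$. Write the function of Lemma A.2 as
$$
\psi(m)=\sum_{j=0}^{M-1}a_j\sin(2\pi jm/M+\zeta_j),\qquad a_j\ge0,\qquad\sum_ja_j\le C_1qL .
$$
Increase $a_0$ so that $\sum_ja_j=2nv$. This only adds a constant to $\psi$.

Choose $y_{ij}\in\overline{I_i}$ with $(y_{ij}-b)/\ell\equiv j/M$ modulo $1$. Give this point the mass $\mu_0(I_i)a_j/(2nv)$ and the phase $\zeta_j$. The total mass is $v$, and the corresponding function $\Psi$ satisfies $\Psi(\pi m/\ell)=\psi(m)$ for all integers $m$.

Take $t:=2\ell^2/(\pi M)$ and use the variable $\xi:=\ell k/\pi$. Then
$$
\Theta(\xi):=\Psi(k)-tk^2=\Psi(\pi\xi/\ell)-2\pi\xi^2/M .
$$
By Lemma A.2, $\Theta$ takes a single value $\Theta_0$ modulo $2\pi$ at all integers that satisfy (A.1). Moreover, $|\Theta'|\le CL$ for $|\xi|\le M+1$. Put $\kappa:=\min\{1/20,\,1/(CL)\}$.

*The test functions.* For $0<\tau\le\frac12$, let $\Lambda_\tau(x):=(1-\operatorname{dist}(x,\mathbb Z)/\tau)_+$. Its Fourier coefficients are nonnegative, their sum is $1$, and its mean is $\tau$. Define
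$$
h(\xi):=\Lambda_\kappa(\xi)\prod_{j=1}^L\Lambda_{1/5}(\xi/q^j).
$$
Then $h\ge0$ and $\|h\|_{\mathcal B}=1$. Its Fourier coefficients are nonnegative, and its mean is at least $\kappa5^{-L}$. If $h(\xi)\ne0$, then $\xi$ lies within $\kappa$ of an integer that satisfies (A.1). If also $|\xi|\le M$, then $|\Theta(\xi)-\Theta_0|\le1$ modulo $2\pi$.

Let $\hat g(k):=(1-|\xi|/M)_+$ and $\hat f(k):=h(\xi)\hat g(k)$. Then $\|f\|_{p'}\le\|g\|_{p'}\le CM^{1/p}$. The function $(1-|x|)_+^2$ has a nonnegative Fourier transform. Therefore
$$
\big|\langle e^{i\Psi(D)}e^{-itH_0}f,g\rangle\big|\ge\frac{\pi\cos1}{\ell}\int h(\xi)\Big(1-\frac{|\xi|}M\Big)_+^2d\xi\ge c\,\kappa\,5^{-L}M. \tag{5.13}
$$

*Conclusion.* The left side of (5.13) is continuous in the $y_{ij}$. We may thus move these points slightly within $[0,1]$, so that together with $-1$ and $b$ they are independent, while (5.13) persists with $c/2$. The resulting measure $\mu$ belongs to $O$, and
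$$
\mathcal N_p(e^{i\Psi},t)\ge cL^{-1}5^{-L}M^\eta .
$$
Since $n\le2C_1qL/v$, our choice of $v$ gives $e^{-C_0nv^2}\ge2^{-L}$. By Lemma 5.4,
$$
\mathcal S(\mu)\ge cL^{-1}\big(q^{(1-\gamma)\eta}/10\big)^L,
$$
which tends to infinity with $L$.

By Baire's theorem, $\mathcal S(\mu)=\infty$ for some $\mu\in X_v$. By Theorem 4.1(a), the norm of $e^{-itH_\beta}$ is bounded on $[t_0,1]$ for every $t_0>0$. So the divergence takes place as $t\downarrow0$. $\square$

## Appendix A. Two lemmas on quadratic phases

**LEMMA A.1.** *If $m(k)=\int e^{ikx}d\mu(x)$, where $\mu$ is a finite measure supported in $[-R,R]$, then*
$$
\mathcal N_\infty(m,t)\le C|t|^{-1/2}\big(1+R|t|^{-1/2}\big)\|m\|_\infty,
$$
*with an absolute constant $C$.*

*Proof:* We may assume $R>0$. Fix $\chi\in C_0^\infty$ equal to one on $[-1,1]$, and put $h(x):=e^{ix^2/4t}\chi(x/R)$. The convolution kernel of $m(D)e^{-itH_0}$ at $y$ has modulus
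$$
(4\pi|t|)^{-1/2}\Big|\int e^{ixy/2t}h(x)\,d\mu(x)\Big|=C|t|^{-1/2}\Big|\int\hat h(k)\,m\Big(k+\frac y{2t}\Big)dk\Big| .
$$
By the Schwarz inequality and Plancherel's theorem,
$$
\|\hat h\|_1\le C\|h\|_2^{1/2}\|h'\|_2^{1/2}\le C(1+R|t|^{-1/2}).\qquad\square
$$

**LEMMA A.2.** *There is an absolute constant $C_1\ge1$ with the following property. For integers $q\ge2$ and $L\ge1$, let $M=q^L$. There is a real $M$-periodic function $\psi$ on $\mathbb Z$, the moduli of whose Fourier coefficients sum to at most $C_1qL$, such that $\psi(m)\equiv2\pi m^2/M$ modulo $2\pi$ whenever*
$$
\operatorname{dist}(m/q^j,\mathbb Z)\le\tfrac14,\qquad j=1,\dots,L. \tag{A.1}
$$

*Proof:* Fix a smooth real $1$-periodic function $\chi$ with $\chi(x)=x$ for $|x|\le\frac14$. Put $x_j:=\chi(m/q^j)$, so that $x_0=0$. Define
$$
e_j:=qx_j-x_{j-1},\qquad \psi(m):=2\pi\sum_{j=1}^Le_j\,x_{L+1-j}.
$$
The bound on the coefficients follows because $\chi$ has an absolutely convergent Fourier series.

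Under (A.1) we have $x_j\equiv m/q^j$ modulo $1$, so the $e_j$ are integers. By telescoping, $\sum_je_jq^{j-1}=Mx_L\equiv m$ modulo $M$. Therefore, modulo $1$,
$$
\frac{m^2}M\equiv\sum_{j=1}^Le_j\,\frac m{q^{L+1-j}}\equiv\sum_{j=1}^Le_j\,x_{L+1-j}.\qquad\square
$$

## References

[1] V. Banica, Dispersion and Strichartz inequalities for Schrödinger equations with singular coefficients, *SIAM J. Math. Anal.* 35 (2003), 868–883.

[2] C. N. Beli, L. I. Ignat and E. Zuazua, Dispersion for 1-D Schrödinger and wave equations with BV coefficients, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 33 (2016), 1473–1495.

[3] N. Burq and F. Planchon, Smoothing and dispersive estimates for 1D Schrödinger equations with BV coefficients and applications, *J. Funct. Anal.* 236 (2006), 265–298.

[4] P. D'Ancona and L. Fanelli, $L^p$-boundedness of the wave operator for the one dimensional Schrödinger operator, *Comm. Math. Phys.* 268 (2006), 415–438.

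[5] K. Datchev and J. Shapiro, Exponential time-decay for a one dimensional wave equation with coefficients of bounded variation, arXiv:2211.00196.

[6] V. Duchêne, J. L. Marzuola and M. I. Weinstein, Wave operator bounds for one-dimensional Schrödinger operators with singular potentials and applications, *J. Math. Phys.* 52 (2011), 013505.

[7] D. Frey and R. Schippa, Strichartz estimates for equations with structured Lipschitz coefficients, arXiv:2202.09260.

[8] A. Galtbayar and K. Yajima, The $L^p$-continuity of wave operators for one dimensional Schrödinger operators, *J. Math. Sci. Univ. Tokyo* 7 (2000), 221–240.

[9] L. Hörmander, Estimates for translation invariant operators in $L^p$ spaces, *Acta Math.* 104 (1960), 93–140.

[10] S. Huang and X. Yao, Counterexamples to the $L^1$ and $L^\infty$ boundedness of the one-dimensional wave operators, arXiv:2606.17898.

[11] S. Igari, Functions of $L^p$-multipliers, *Tôhoku Math. J.* 21 (1969), 304–320.

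[12] M. Martín, J. Merí and M. Popov, On the numerical index of real $L_p(\mu)$-spaces, *Israel J. Math.* 184 (2011), 183–192.

[13] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory*, Academic Press, 1979.

[15] J. Sjöstrand, Wiener type algebras of pseudodifferential operators, *Séminaire Équations aux Dérivées Partielles 1994–1995*, École Polytechnique, Exp. IV.

[16] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[17] R. Weder, The $W_{k,p}$-continuity of the Schrödinger wave operators on the line, *Comm. Math. Phys.* 208 (1999), 507–520.

[18] R. Weder, The $L^p$ boundedness of the wave operators for matrix Schrödinger equations, *J. Spectr. Theory* 12 (2022), 707–744.

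[19] N. Wiener and H. R. Pitt, On absolutely convergent Fourier–Stieltjes transforms, *Duke Math. J.* 4 (1938), 420–436.
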